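\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\spl}{\mathfrak{sl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Rad}{Rad}
\allowdisplaybreaks

\title[Rescaling and representation zeta functions]{Rescaling of centralizer equations and the representation zeta function of $\SL_4^m(\oo)$}
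\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zordan's formula for the representation zeta functions of the potent and saturable principal congruence subgroups of $\SL_4(\oo)$, where $\oo$ is a compact DVR of characteristic $0$ and odd residue characteristic. On a suitable cross-section, the equations for the centralizer of a $4\times4$ matrix are linear in some of the coordinates. Dividing these coordinates by a uniformizer gives a triangular recursion, which we solve by hand.

We also show that the general formula for Poincar\'e series of Lie lattices, from which the result was first derived, fails for $\spl_n(\Z_p)$ when $n\geq31$ and $p\nmid 2n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a profinite group which, for each $i\geq 1$, has a finite number $r_i(G)$ of continuous irreducible complex representations of dimension $i$, up to isomorphism. Its \emph{representation zeta function} is the Dirichlet series
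\[
\zeta_G(s)=\sum_{i\geq1}r_i(G)\,i^{-s}.
\]
We are concerned with the principal congruence subgroups
$\SL_n^m(\oo)=\ker(\SL_n(\oo)\to\SL_n(\oo/\pp^m))$. Here $\oo$ is a compact discrete valuation ring of characteristic $0$, with maximal ideal $\pp$ and residue field $\Fq$ of characteristic $p$. As in \cite{AKOV}, the integer $m$ is \emph{permissible} if the Lie lattice $\pp^m\spl_n(\oo)$ is potent and saturable.

\subsection{Main results}

\subsubsection{Special linear groups}
Our purpose is to give an elementary proof of the following theorem.

\begin{main}[{Zordan \cite[Theorem~C]{Z}}]\label{A}
Let $p$ be odd, let $m$ be permissible and put $t=q^{-s}$. Then
\[
\zeta_{\SL_4^m(\oo)}(s)=q^{15m}\,\frac{\mathcal F(q,t)}{q^9(1-qt^3)(1-qt^4)(1-q^2t^5)(1-q^3t^6)},
\]
where
\begin{align*}
\mathcal F(q,t)={}&q^9+(q^9+q^8+q^7-q^6-q^5-q^4-q^3)t^3+(q^8-q^7-2q^5+q^2)t^4\\
&+(q^{10}+2q^9-q^8-2q^7-4q^6-2q^5+2q^3+2q^2+q)t^5\\
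&-(q^9+q^8+2q^7-2q^5-2q^4-2q^3+q^2+q+1)t^6\\
&-(q^9+q^8+q^7-q^6-2q^4-q^2)t^7+(q^9-2q^6+q^3+q^2)t^8\\
&-(2q^{10}+q^9+q^8-q^7-3q^6-2q^5-3q^4-q^3+q^2+q+2)t^9\\
&+(q^8+q^7-2q^4+q)t^{10}+(q^8+2q^6+q^4-q^3-q^2-q)t^{11}\\
&-(q^{10}+q^9+q^8-2q^7-2q^6-2q^5+2q^3+q^2+q)t^{12}\\
&+(q^9+2q^8+2q^7-2q^5-4q^4-2q^3-q^2+2q+1)t^{13}\\
&+(q^8-2q^5-q^3+q^2)t^{14}-(q^7+q^6+q^5+q^4-q^3-q^2-q)t^{15}+qt^{18}.
\end{align*}
\end{main}

Like Zordan, we start from the orbit method formula \eqref{orbit} below. Beyond this we use only linear algebra and Hensel's lemma.

\subsubsection{Poincar\'e series in higher rank}
In \cite{Z}, Theorem~\ref{A} is deduced from a formula for the Poincar\'e series of any Lie lattice $\mathfrak g$ with finite abelianization and \emph{geometrically smooth rank-loci} \cite[Theorem~E]{Z}. That formula implies that the series converges to the right of
\begin{equation}\label{predicted}
\max_{0\neq\omega\in(\mathfrak g/\pp\mathfrak g)^*}\ \frac{2\,(\operatorname{rk}\mathfrak g-\dim[\Rad\omega,\Rad\omega])}{\operatorname{rk}\mathfrak g-\dim\Rad\omega},
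\end{equation}
where $\Rad\omega$ is the radical of the form $\omega([\,\cdot\,,\cdot\,])$. According to \cite[Theorem~A]{Z}, this number is the abscissa of convergence. We do not reprove these two general statements, because they do not hold as stated.

\begin{main}\label{B}
Let $n\geq31$ and $p\nmid2n$. Then $\spl_n(\Z_p)$ has geometrically smooth rank-loci, and the number \eqref{predicted} is at most $2+2/n$. The abscissa of convergence of its Poincar\'e series is at least $2+1/15$, and so is strictly larger.
\end{main}

The proof of Theorem~\ref{A} does not use Theorem~\ref{B}.

\subsection{Background and motivation}
Jaikin-Zapirain \cite{J} computed the representation zeta function of $\SL_2(\oo)$ for odd $p$. Avni, Klopsch, Onn and Voll treated the groups $\SL_3^m(\oo)$, first by $\pp$-adic integration \cite{AKOV} and then by classifying similarity classes \cite{AKOV2}. The only earlier treatment of $\SL_4^m(\oo)$ known to us is Zordan's. It combines a lifting theory for commutator matrices, the smoothness of the sheets of $\spl_4(\mathbb C)$, a determination of the centralizers in $\spl_4(\Fq)$ with their structure constants, and a computer calculation of the radical of an ideal of minors. None of these is needed here. We do keep his division of the matrices into four kinds, and the counts in Lemma~\ref{counts} agree with his.

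Our tools have the following sources. Cross-sections to similarity classes go back to Arnold \cite{Ar}, and those built from companion blocks are standard. The map $L$ of Lemma~\ref{centralizer} is a version of the transverse Poisson structure on such a cross-section; compare \cite{DSV} and \cite[Section~5.2]{NT}. The closest predecessor of that lemma is the system of three centralizer equations for $3\times3$ matrices found by Avni, Onn, Prasad and Vaserstein \cite[Section~4.1]{AOPV}. An equidistribution theorem related to Lemma~\ref{equi} is proved by Cheong and Huang \cite{CH}. Computing a local zeta function by a rescaling recursion is the idea of Igusa's stationary phase formula \cite{I}. What we add is the observation that for $4\times4$ matrices the centralizer equations can be made \emph{exactly} linear in the coordinates to be rescaled, so that the recursion closes at once.

\subsection{Techniques and main technical result}

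\subsubsection{Poincar\'e series}
Write $\oo_N=\oo/\pp^N$. For an $n\times n$ matrix $x$ over $\oo$ or $\oo_N$, define $\delta_N(x)$ by
\[
q^{2\delta_N(x)}=\bigl|\,[x,\Mat_n(\oo_N)]\,\bigr|.
\]
Suppose that $p\nmid 2n$. Then $\Mat_n(\oo)=\spl_n(\oo)\oplus\oo$, and the trace form identifies $\spl_n(\oo)$ with its dual. The commutator matrix of $\spl_n(\oo)$ at $x$ is the Gram matrix of $\tr(x[y,y'])=\tr([x,y]y')$, so it has the same elementary divisors as $\ad x$. The orbit method formula of \cite[Proposition~3.1]{AKOV} therefore states that, for permissible $m$,
\begin{equation}\label{orbit}
\zeta_{\SL_n^m(\oo)}(s)=q^{(n^2-1)m}\,\mathcal P(s+2),\qquad
\mathcal P(s)=1+\sum_{N\geq1}\ \sum_{\substack{x\in\spl_n(\oo_N)\\x\not\equiv0\bmod\pp}}q^{-s\delta_N(x)}.
\end{equation}
The series $\mathcal P$ is the \emph{Poincar\'e series} of $\spl_n(\oo)$.

\begin{defn}
Let $a\in\Mat_4(\Fq)$ be non-scalar. The \emph{type} of $a$ is the partition of $4$ formed by the degrees of its invariant factors. The \emph{local series} of $a$ is
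\[
E(a)=\sum_{N\geq0}q^{15N}\,\EE\bigl[q^{-(s+2)\delta_N(x)}\bigr],
\]
where $x\in\Mat_4(\oo)$ is a Haar-random lift of $a$.
\end{defn}

The series $E(a)$ depends only on the similarity class of $a$. It converges for large real $s$, because $\delta_N(x)\geq N/2$, and we work with such $s$ throughout.

A non-zero $a\in\spl_4(\Fq)$ has $q^{15(N-1)}$ lifts to $\spl_4(\oo_N)$, and $\delta_N$ is unchanged by adding scalars. So the lifts of $a$ contribute $q^{-15}(E(a)-1)$ to $\mathcal P(s+2)$, and
\begin{equation}\label{global}
\zeta_{\SL_4^m(\oo)}(s)=q^{15m-15}\Bigl(1+\sum_{0\neq a\in\spl_4(\Fq)}E(a)\Bigr).
\end{equation}

\subsubsection{The recursion}
We attach two integers $i$ and $k$ to each type.
\begin{center}
\begin{tabular}{ccccc}
\toprule
type&$(4)$&$(3,1)$&$(2,2)$&$(2,1,1)$\\
\midrule
$i$&$6$&$5$&$4$&$3$\\
$k$&$0$&$3$&$6$&$8$\\
\bottomrule
\end{tabular}
\end{center}

\begin{main}\label{C}
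Let $a\in\Mat_4(\Fq)$ be non-scalar, and let $(a_z)_{z\in\Fq^k}$ be the family of matrices defined in Section~\ref{sec:coord}, in which $a_0$ is similar to $a$. Then $\delta_1(a)=i$, $\delta_1(a_z)>i$ for $z\neq0$, and
\[
E(a)=1+q^{15-2i-k}\,t^i\sum_{z\in\Fq^k}E(a_z).
\]
\end{main}

In particular, for $z\neq 0$ the type of $a_z$ stands to the left of the type of $a$ in the table. The recursion is thus triangular.

\subsection{Organization of the paper}
Part~1 proves Theorem~\ref{C}. Part~2 solves the recursion and deduces Theorem~\ref{A}. Part~3 proves Theorem~\ref{B}.

\subsection{Notation}
We fix a uniformizer $\pi$ of $\oo$ and write $t=q^{-s}$. A bar denotes reduction modulo $\pp$. The letter $R$ stands for $\oo$ or one of the rings $\oo_N$, and $C(x)$ is the centralizer of a matrix $x$ in the full matrix ring. Scalars are identified with scalar matrices. We write $\nu_{n,j}$ for the number of $n\times n$ matrices of rank $j$ over $\Fq$.

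\part{Poincar\'e series}

\section{Cross-sections}

Fix $d\geq1$ and $r\geq0$, and put $n=d+r$ and $U=R^r$. Take a matrix $A\in\Mat_r(R)$, a column $b$ and a row $c$ of length $r$, and a monic polynomial $g\in R[X]$ of degree $d$. Make the free $R$-module
\[
V=U\oplus Re\oplus RXe\oplus\dots\oplus RX^{d-1}e
\]
into an $R[X]$-module by the rules
\begin{equation}\label{relations}
Xu=Au+(cu)e\quad(u\in U),\qquad g(X)e=b.
\end{equation}
These are defining relations for $V$, since the module that they present is spanned over $R$ by the same $n$ elements.

\begin{defn}
We write $x(A,b,c,g)\in\Mat_n(R)$ for the matrix of $X$ on $V$. For fixed $d$ and $r$ these matrices form an affine subspace $\mathcal S$, the \emph{cross-section}.
\end{defn}

Define $Q\in R[A][X]$ by $g(X)=g(A)+(X-A)Q$. It is monic of degree $d-1$ in $X$. The first relation in \eqref{relations} gives
\begin{equation}\label{gu}
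g(X)u=g(A)u+(cQu)e\qquad(u\in U).
\end{equation}

\subsection{Centralizer equations}

\begin{lem}\label{centralizer}
Let $x=x(A,b,c,g)$. Then $C(x)\cong R^d\oplus\ker L$, where $L$ is the endomorphism
\[
L(Y,\beta,\gamma)=\bigl([A,Y]+b\gamma-\beta c,\ \ Yb-g(A)\beta,\ \ cY-\gamma g(A)\bigr)
\]
of the module of triples consisting of an $r\times r$ matrix, a column and a row.
\end{lem}

\begin{proof}
Each element of $C(x)=\operatorname{End}_{R[X]}(V)$ is uniquely the sum of a polynomial in $x$ of degree less than $d$ and an endomorphism $y$ with $ye\in U$. Write
\[
ye=\beta,\qquad yu=Yu+(\Gamma u)e\quad(u\in U),
\]
where $\Gamma$ is a row of polynomials of degree less than $d$. Let $\gamma$ be the coefficient of $X^{d-1}$ in $\Gamma$. Such data define an endomorphism if and only if they respect \eqref{relations}.

The first relation requires $X(yu)=y(Au)+(cu)\beta$. Since $(X\Gamma u)e=((X\Gamma-\gamma g)u)e+b\gamma u$, this is equivalent to
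\[
[A,Y]+b\gamma-\beta c=0\qquad\text{and}\qquad\Gamma\,(X-A)=\gamma g(X)-cY.
\]
By division by $X-A$, the last equation holds if and only if $\Gamma=\gamma Q$ and $cY=\gamma g(A)$.

The second relation requires $g(X)\beta=yb$. By \eqref{gu}, this means $g(A)\beta=Yb$ and $cQ\beta=\gamma Qb$. The latter condition is automatic: $Q$ commutes with $A$, so
\[
cQ\beta-\gamma Qb=\tr\bigl(Q(\beta c-b\gamma)\bigr)=\tr(Q[A,Y])=0.\qedhere
\]
\end{proof}

When $A$ is a cyclic $2\times2$ matrix, two more unknowns can be eliminated. Let $r=2$ and suppose that the lower left entry of $A$ is a unit. Using the first basis vector as a generator, identify $U$ with the commutative ring $\cA=R[A]=R\oplus RA$. Let $\sigma\colon\cA\to R$ be the coefficient of $A$. The pairing $\sigma(vv')$ is perfect, so the rows $c$ and $\gamma$ have the form $v\mapsto\sigma(\bc v)$ and $v\mapsto\sigma(\bg v)$ for unique $\bc,\bg\in\cA$.

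\begin{lem}\label{cyclic}
In this situation put $h=g(A)+\sigma(b)\sigma(\bc)\in\cA$. Then $\ker L\cong\ker L'$, where $L'$ is the endomorphism of $\cA^3$ given by
\[
L'(\eta,\beta,\bg)=(b\bg-\bc\beta,\ \eta b-h\beta,\ \eta\bc-h\bg).
\]
\end{lem}

\begin{proof}
There are unique $y,f\in\cA$ with $Yv=yv+\sigma(v)f$ for all $v\in\cA$. The first component of $L$ vanishes if and only if
\[
\bigl(\sigma(v)A-\sigma(Av)\bigr)f=\sigma(\bc v)\beta-\sigma(\bg v)b\qquad(v\in\cA).
\]
We test this on the basis $1$, $A-\tr A$. For $v=1$ it reads $f=\sigma(\bg)b-\sigma(\bc)\beta$. For $v=A-\tr A$ we have $\sigma(Av)=0$ and $\sigma(v'v)=v'-\sigma(v')A$ for all $v'\in\cA$, so it then reads $b\bg=\bc\beta$.

Assume these two equations. Then $\bc f=b\,(\sigma(\bg)\bc-\sigma(\bc)\bg)$, and the expression in parentheses lies in $R$. Put $\eta=y+\sigma(b)\sigma(\bg)$. The other two components of $L$ become
\[
yb+\sigma(b)f-g(A)\beta=\eta b-h\beta,\qquad
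y\bc+\sigma(\bc f)-g(A)\bg=\eta\bc-h\bg.\qedhere
\]
\end{proof}

\subsection{Random lifts}

\begin{lem}\label{equi}
Let $a\in\mathcal S(\Fq)$ and $N\geq1$. The function $\delta_N$ has the same distribution on the lifts of $a$ to $\Mat_n(\oo)$ as on the lifts of $a$ to $\mathcal S(\oo)$.
\end{lem}

\begin{proof}
Consider the conjugation map $\GL_n\times\mathcal S\to\Mat_n$. It suffices to show that its differential at $(1,a)$ is surjective. For then, by Hensel's lemma, all lifts of $a$ to $\Mat_n(\oo_N)$ have the same number of preimages among the lifts of $(1,a)$, and $\delta_N$ is invariant under conjugation.

Let $y\in\Mat_n(\Fq)$ be orthogonal to the image of the differential for the trace form. Then $y$ commutes with $a$. Let $\tau\colon V\to\Fq$ be the coefficient of $X^{d-1}e$. Varying $b$ and $g$ shows that $\tau y=0$. Varying $A$ and $c$ shows that $ye$ and all $yu$ with $u\in U$ have zero component in $U$.

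Now $\tau a^jy=\tau ya^j=0$ for all $j$, and by \eqref{relations} the common kernel of $\tau,\tau a,\dots,\tau a^{d-1}$ is $U$. Hence $yV\subseteq U$. So $y$ kills $U$ and $e$, which generate $V$ over $\Fq[X]$, and therefore $y=0$.
\end{proof}

\section{Reduction to the finite field}

\subsection{Coordinates}\label{sec:coord}
Let $a\in\Mat_4(\Fq)$ be non-scalar, with minimal polynomial $\bar g$ of degree $d$. By the rational canonical form we may assume that
\[
a=x(\bar A,0,0,\bar g),\qquad \bar g(\bar A)=0.
\]
In type $(2,1,1)$ the matrix $\bar A$ is scalar. In type $(2,2)$ we take it to be the companion matrix of $\bar g$, with lower left entry $1$. We split the parameters of the cross-section into two groups, $z\in R^k$ and $w$, as follows.

\begin{description}
\item[Type $(4)$] Here $r=0$. There is no $z$, and $w=g$.
\item[Type $(3,1)$] Here $r=1$. Write $g=(X-A)g_1+h$ with $h\in R$, so that $g(A)=h$. Put $z=(b,c,h)$ and $w=(A,g_1)$.
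\item[Type $(2,2)$] Here $r=d=2$, and we restrict to those $A$ whose lower left entry is a unit. In the notation of Lemma~\ref{cyclic}, put $z=(b,\bc,h)\in\cA^3=R^6$ and $w=A$.
\item[Type $(2,1,1)$] Here $r=d=2$. Write $A=\lambda+A_0$, where $A_0$ has upper left entry $0$, and write
\[
g=\det(X-A)+\mu(X-\lambda)+h\qquad(\mu,h\in R).
\]
Then $g(A)=\mu A_0+h$. Put $z=(A_0,b,c,h)$ and $w=(\lambda,\mu)$.
\end{description}

In each case the change of coordinates is bijective and commutes with reduction, so it preserves Haar measure. Write $x(z,w)$ for the matrix with coordinates $(z,w)$. Then $a=x(0,\bar w)$ for some $\bar w$, and we define
\[
a_z=x(z,\bar w)\qquad(z\in\Fq^k).
\]

\subsection{Proof of Theorem~\ref{C}}
Let $L_{z,w}$ be the map $L'$ in type $(2,2)$ and the map $L$ in the other types. The formulae for $L$, $L'$ and $g(A)$ show that
\begin{center}
\emph{for fixed $w$, the map $L_{z,w}$ depends linearly on $z$, and it vanishes only for $z=0$.}
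\end{center}
(For the second assertion in type $(2,1,1)$, evaluate at $(Y,\beta,\gamma)=(1,0,0)$ to get $b=0$ and $c=0$; then $A$ is scalar and $g(A)=0$.)

The map $L_{z,w}$ is an endomorphism of $R^l$, where $(d,l)=(4,0),(3,3),(2,6),(2,8)$ in the four types. In each case $16-d-l=2i$. So Lemmas~\ref{centralizer} and~\ref{cyclic}, applied over $\oo_N$, give
\begin{equation}\label{delta}
\delta_N(x(z,w))=iN+\tfrac12\log_q\bigl|\im(L_{z,w}\bmod\pp^N)\bigr|.
\end{equation}
The case $N=1$ gives the assertions about $\delta_1$.

The image of $L_{\pi z,w}=\pi L_{z,w}$ modulo $\pp^N$ is isomorphic to the image of $L_{z,w}$ modulo $\pp^{N-1}$. Hence
\[
\delta_N(x(\pi z,w))=i+\delta_{N-1}(x(z,w))\qquad(N\geq1).
\]
Let $z$ be Haar-random in $\oo^k$ and let $w$ be an independent random lift of $\bar w$. Then $x(\pi z,w)$ is a random lift of $a$ to $\mathcal S(\oo)$, so Lemma~\ref{equi} yields
\[
E(a)=1+q^{15-2i}t^i\sum_{N\geq0}q^{15N}\,\EE\bigl[q^{-(s+2)\delta_N(x(z,w))}\bigr].
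\]
Each value of $\bar z$ has probability $q^{-k}$. Given this value, $x(z,w)$ is a random lift of $a_{\bar z}$ to $\mathcal S(\oo)$. By Lemma~\ref{equi} again, the last sum equals $q^{-k}\sum_{\bar z}E(a_{\bar z})$.\qed

\part{Representation zeta function of $\SL_4^m(\oo)$}

\section{Solution of the recursion}

For $a\in\Mat_4(\Fq)$, let $\rho(a)$ be the number of $\xi\in\Fq$ such that $\xi-a$ has rank $2$. It is $0$ in types $(4)$ and $(2,1,1)$, and $1$ in type $(3,1)$. In type $(2,2)$ it is the number of distinct roots in $\Fq$ of the minimal polynomial.

A matrix of type $(2,1,1)$ is uniquely the sum of a scalar and a matrix of rank one. We put $\theta(a)=1$ if this matrix of rank one is nilpotent, and $\theta(a)=0$ otherwise.

\begin{lem}\label{counts}
\leavevmode
\begin{enumerate}
\item If $a$ has type $(2,2)$, then $\sum_{z\neq0}\rho(a_z)=(q^3-1)\rho(a)$.
\item If $a$ has type $(2,1,1)$, then $\sum_{z\neq0}\rho(a_z)=\nu_{3,1}$. Exactly $(q^3-1)\theta(a)$ of the $a_z$ have type $(2,2)$, and the sum of $\rho$ over these is $\nu_{2,1}\theta(a)$.
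\end{enumerate}
\end{lem}

\begin{proof}
We work over $\Fq$ and omit the bars. By \eqref{relations}, the cokernel of $\xi-a_z$ is isomorphic to that of the $3\times3$ matrix
\[
P=\begin{pmatrix}\xi-A&-b\\-c&g(\xi)\end{pmatrix}.
\]
So $\sum_z\rho(a_z)$ counts the pairs $(z,\xi)$ for which $P$ has rank one.

(1) Here $A$ is fixed and non-scalar, while $b$, $c$ and $g$ vary freely. For $P$ to have rank one, $\xi$ must be one of the $\rho(a)$ eigenvalues of $A$. Then $b$ must lie in the column space of $\xi-A$, and $c$ in its row space, after which $g(\xi)$ is determined. This leaves $q$ choices for each of $b$, $c$ and $g$. The total is $q^3\rho(a)$, of which $z=0$ contributes $\rho(a)$.

(2) The map $(z,\xi)\mapsto P$ is a bijection $\Fq^9\to\Mat_3(\Fq)$: one reads off $\xi$, $A_0$, $b$, $c$ and $h$ in turn. As $\rho(a_0)=0$, this proves the first claim.

For $z\neq0$, the matrix $a_z$ has type $(2,2)$ if and only if it is annihilated by a monic quadratic polynomial. Applying this polynomial to $e$ shows that it must be $g$. By \eqref{relations} and \eqref{gu}, we have $g(a_z)=0$ if and only if $b$, $c$ and $g(A)=\mu A_0+h$ all vanish. Since $z\neq0$, this means that $b$, $c$, $h$ and $\mu$ vanish and $A_0\neq0$.

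The minimal polynomial of $a$ is $(X-\lambda)(X-\lambda+\mu)$, so $\mu=0$ exactly when $\theta(a)=1$. In that case there are $q^3-1$ choices of $A_0$. The sum of $\rho$ over them counts the pairs $(A_0,\xi)$ for which $\xi-\lambda-A_0$ has rank one, and there are $\nu_{2,1}$ of these.
\end{proof}

It is convenient to replace $E(a)$ by $D(a)=(1-q^3t^6)E(a)-1$. Theorem~\ref{C} then becomes
\begin{equation}\label{recD}
(1-q^{15-2i-k}t^i)\,D(a)=q^{15-2i}t^i-q^3t^6+q^{15-2i-k}t^i\sum_{z\neq0}D(a_z).
\end{equation}
Put
\[
\Phi=\frac{q^5t^5-q^3t^6}{1-q^2t^5},\qquad
\Psi=\frac{q^7t^4-q^3t^6}{1-qt^4},\qquad
\Omega=-\frac{1-q^4t^4}{1-qt^4}\,\Phi.
\]

\begin{prop}\label{local}
In types $(4)$ and $(3,1)$ we have $D(a)=\rho(a)\Phi$. In type $(2,2)$ we have $D(a)=\rho(a)\Phi+\Psi+\rho(a)\Omega$. In type $(2,1,1)$ we have
\[
(1-qt^3)D(a)=q^9t^3-q^3t^6+qt^3\Bigl(\nu_{3,1}\Phi+\theta(a)\bigl((q^3-1)\Psi+\nu_{2,1}\Omega\bigr)\Bigr).
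\]
\end{prop}

\begin{proof}
Apply \eqref{recD} to the four types in order. It gives $D(a)=0$ in type $(4)$, and then $D(a)=\Phi$ in type $(3,1)$. In type $(2,2)$, Lemma~\ref{counts}(1) gives
\[
D(a)=\Psi+\rho(a)\,\frac{qt^4(q^3-1)}{1-qt^4}\,\Phi=\Psi+\rho(a)(\Phi+\Omega).
\]
The last formula follows from these three cases and Lemma~\ref{counts}(2).
\end{proof}

\section{Proof of Theorem~\ref{A}}

Let $\Sigma$ be the sum of $D(a)$ over all non-zero $a\in\spl_4(\Fq)$. By \eqref{global},
\begin{equation}\label{zetaSigma}
\zeta_{\SL_4^m(\oo)}(s)=q^{15m}\,\frac{q^{15}-q^3t^6+\Sigma}{q^{15}(1-q^3t^6)}.
\end{equation}

\subsection{Number of elements of each type}
As $p$ is odd, $(a,\xi)\mapsto\xi-a$ is a bijection $\spl_4(\Fq)\times\Fq\to\Mat_4(\Fq)$. Hence the sum of $\rho$ over $\spl_4(\Fq)$ is $\nu_{4,2}$, and there are $\nu_{4,1}$ traceless matrices of type $(2,1,1)$. The sum of $\theta$ over these is the number $\nu_{\rm nil}$ of nilpotent matrices of rank one. We have
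\begin{gather*}
\nu_{n,1}=\frac{(q^n-1)^2}{q-1},\qquad\nu_{\rm nil}=\frac{(q^4-1)(q^3-1)}{q-1},\\
\nu_{4,2}=q(q^4-1)(q^3-1)(q^2+1)(q^2+q+1).
\end{gather*}

A traceless matrix of type $(2,2)$ has minimal polynomial $g=X^2-\xi$, which determines its similarity class. Its stabilizer in $\GL_4(\Fq)$ is $\GL_2(\Fq[X]/(g))$. According as $\xi$ is a non-square, zero or a non-zero square, we have $\rho=0$, $1$ or $2$, and the stabilizer has order $|\GL_2(\mathbb F_{q^2})|$, $q^4|\GL_2(\Fq)|$ or $|\GL_2(\Fq)|^2$. The numbers of matrices of these three kinds are therefore
\[
\tfrac12q^4(q^3-1)(q-1)^2,\qquad q(q^3-1)(q^4-1),\qquad\tfrac12q^4(q^3-1)(q^2+1).
\]
So the number $u_0$ of traceless matrices of type $(2,2)$, and the sum $v_0$ of $\rho$ over them, are
\[
u_0=q(q^3-1)(q^5+q^3-1),\qquad v_0=q(q^3-1)(q^2+1)(q^3+q^2-1).
\]

\subsection{Summation}
The values above satisfy $q(\nu_{4,1}\nu_{3,1}-\nu_{4,2})=\nu_{4,2}$. Put
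\begin{align*}
u_1&=q\bigl((q^3-1)\nu_{\rm nil}-u_0\bigr)=q(q^3-1)(q^5-q^2-1),\\
v_1&=q(\nu_{2,1}\nu_{\rm nil}-v_0)=q(q^3-1)(q^2+1)(q^3-q-1).
\end{align*}
Summing the formulae of Proposition~\ref{local}, we obtain
\begin{equation}\label{Sigma}
\Sigma=\frac{\nu_{4,1}(q^9t^3-q^3t^6)+\nu_{4,2}(1+t^3)\Phi+(u_0+u_1t^3)\Psi+(v_0+v_1t^3)\Omega}{1-qt^3}.
\end{equation}
Equations \eqref{zetaSigma} and \eqref{Sigma} give the zeta function in closed form. It remains to compare this with the expression in Theorem~\ref{A}.

Write $B_3=1-qt^3$, $B_4=1-qt^4$ and $B_5=1-q^2t^5$. Then $q^{15}-q^3t^6+\Sigma=q^3H/(B_3B_4B_5)$, where
\begin{align*}
H={}&(q^{12}-t^6)B_3B_4B_5+\nu_{4,1}t^3(q^6-t^3)B_4B_5+\nu_{4,2}t^5(q^2-t)(1+t^3)B_4\\
&+t^4(q^4-t^2)(u_0+u_1t^3)B_5-t^5(q^2-t)(1-q^4t^4)(v_0+v_1t^3).
\end{align*}
Table~\ref{tab} lists the non-zero coefficients of $H$. Substituting
\begin{align*}
\nu_{4,1}&=q^7+q^6+q^5+q^4-q^3-q^2-q-1,\\
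\nu_{4,2}&=q^{12}+q^{11}+2q^{10}-q^8-3q^7-3q^6-q^5+2q^3+q^2+q,\\
u_0&=q^9+q^7-q^6-2q^4+q,\\
u_1&=q^9-2q^6-q^4+q^3+q,\\
v_0&=q^9+q^8+q^7-q^6-q^5-2q^4+q,\\
v_1&=q^9-2q^6-q^5-q^4+q^3+q^2+q
\end{align*}
into each entry gives $H=q^3\mathcal F(q,t)$. By \eqref{zetaSigma}, this proves Theorem~\ref{A}.\qed

\begin{table}[h]
\caption{The coefficient of $t^j$ in $H$.}\label{tab}
\small
\begin{tabular}{rlrl}
\toprule
$j$&coefficient&$j$&coefficient\\
\midrule
$0$&$q^{12}$&$10$&$q(\nu_{4,2}+\nu_{4,1}+1)-q^4v_0$\\
$3$&$q^6\nu_{4,1}-q^{13}$&$11$&$q^2(u_0+\nu_{4,1}+1)$\\
$4$&$q^4u_0-q^{13}$&$12$&$q^6(v_1-u_1)-q^3\nu_{4,2}+q^9\nu_{4,1}-q^{16}$\\
$5$&$q^2(\nu_{4,2}-v_0)-q^{14}$&$13$&$q\nu_{4,2}-q^4v_1-q^2$\\
$6$&$v_0-u_0-\nu_{4,2}-\nu_{4,1}-1$&$14$&$q^2u_1-q^3$\\
$7$&$q^4u_1-q^7\nu_{4,1}+q^{14}$&$15$&$-q^3(\nu_{4,1}+1)$\\
$8$&$q^2(\nu_{4,2}-v_1)-q^8\nu_{4,1}+q^{15}$&$18$&$q^4$\\
$9$&\multicolumn{3}{l}{$v_1-u_1+q^6(v_0-u_0)-(q^3+1)\nu_{4,2}+q^{15}+q$}\\
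\bottomrule
\end{tabular}
\end{table}

\part{Poincar\'e series in higher rank}

\section{Proof of Theorem~\ref{B}}

Let $n\geq31$ and $p\nmid2n$. The trace form identifies the radicals $\Rad\omega$ with centralizers in $\spl_n$. These differ from the centralizers $C(x)$ only by the direct summand of scalars. So the definition of geometrically smooth rank-loci in \cite[Section~1.3]{Z} amounts to the following two conditions.
\begin{enumerate}
\item Each $a\in\spl_n(\mathbb F_p)$ has a lift $x\in\spl_n(\Z_p)$ with $\operatorname{rk}C(x)=\dim C(a)$.
\item For each such lift, $\Mat_n(\Z_p)/[C(x),C(x)]$ is torsion-free.
\end{enumerate}

Let $a$ be an $n\times n$ matrix over a field, and let $d_1\geq d_2\geq\dots$ be the degrees of its invariant factors. Let $(d_j^*)$ be the conjugate partition, and let $\Delta_j$ be the monic greatest common divisor of the $j\times j$ minors of $X-a$. Then $d_1=n-\deg\Delta_{n-1}$, and Frobenius' formula states that
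\begin{equation}\label{frob}
\dim C(a)=\sum_j(d_j^*)^2=n+2\sum_{j<n}\deg\Delta_j.
\end{equation}
The next fact is well known (compare \cite{Y}); we include a proof valid in every characteristic.

\begin{lem}\label{derived}
The subspace $[C(a),C(a)]$ has codimension $d_1$ in $C(a)$.
\end{lem}

\begin{proof}
After extending the field, we may treat each eigenvalue separately. So let $a$ be nilpotent, with Jordan blocks of sizes $d_1\geq\dots\geq d_r$ and corresponding projections $\varepsilon_1,\dots,\varepsilon_r$. Put $d_{r+1}=0$ and $\varepsilon_{r+1}=0$.

Every homomorphism between two distinct blocks is a commutator with a projection. Modulo these, the commutators span the same space as the elements $a^l(\varepsilon_j-\varepsilon_{j'})$ with $j<j'\leq r$ and $l\geq d_j-d_{j'}$. The quotient is thus the module over the polynomial ring in $a$ with generators $\varepsilon_j-\varepsilon_{j+1}$ and relations $a^{d_j-d_{j+1}}(\varepsilon_j-\varepsilon_{j+1})=0$, for $1\leq j\leq r$. Its dimension is $\sum_j(d_j-d_{j+1})=d_1$.
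\end{proof}

For condition (1), put $a$ in rational canonical form. Lift its invariant factors to a chain of monic polynomials over $\Z_p$ with the same divisibilities, form the block companion matrix, and subtract a scalar to make the trace zero. By \eqref{frob}, this lift has the required property.

For condition (2), Gauss's lemma shows that $\Delta_j(x)$ has coefficients in $\Z_p$ and that its reduction divides $\Delta_j(a)$. As $\operatorname{rk}C(x)=\dim C(a)$, equation \eqref{frob} forces their degrees to agree. So $x$ and $a$ have the same $d_1$. Moreover $C(x)$ is a direct summand of $\Mat_n(\Z_p)$, so it reduces onto $C(a)$. By Lemma~\ref{derived}, the rank of $[C(x),C(x)]$ equals the dimension of its reduction $[C(a),C(a)]$. This proves (2).

The partition $(d_j^*)$ has $d_1$ parts, so each part is at most $n-d_1+1$. Hence \eqref{frob} gives $n^2-\dim C(a)\geq n(d_1-1)$. By Lemma~\ref{derived}, the term of \eqref{predicted} corresponding to $a\neq0$ is
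\[
2+\frac{2(d_1-1)}{n^2-\dim C(a)}\leq2+\frac2n.
\]

On the other hand, Larsen and Lubotzky \cite[Theorem~8.1]{LL} proved that, for an isotropic simple algebraic group over a non-archimedean local field, the representation zeta function of every compact open subgroup has abscissa of convergence at least $1/15$. This applies to $\SL_n^m(\Z_p)$. By \eqref{orbit}, the Poincar\'e series of $\spl_n(\Z_p)$ has abscissa at least $2+1/15$, which exceeds $2+2/n$ for $n\geq31$.\qed

\end{document}
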